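\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Sharp dimension-free estimates for maximal Riesz transforms]{Sharp growth in $p$ of dimension-free estimates for higher order maximal Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

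\begin{document}

\begin{abstract}
We determine the order of growth, as $p\to1$ and as $p\to\infty$, of the best dimension-free constant in the $L^p(\R^d)$ estimate of a maximal Riesz transform of order $k$ by the corresponding Riesz transform. For $k\ge2$ the order at infinity is $(p/\log p)^{k/2-1}$, while the order at $1$ depends on the parity of $k$. We also find the exact orders for the $\ell^2$-valued inequality with arbitrary input functions. Along the way we prove that the Hardy--Littlewood maximal operator over Euclidean balls has $L^p$ norm at most $Cp/(p-1)$, with an absolute constant $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer and let $\mH_k^d$ be the space of harmonic polynomials on $\R^d$ which are homogeneous of degree $k$. With $P\in\mH_k^d$ one associates the truncated singular integrals
\[
R_P^tf(x)=\frac{\Gamma(\frac{k+d}2)}{\pi^{d/2}\Gamma(\frac k2)}\int_{|y|>t}\frac{P(y)}{|y|^{d+k}}f(x-y)\,dy,\qquad t>0,
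\]
the Riesz transform $R_Pf=\lim_{t\to0^+}R_P^tf$, and the maximal Riesz transform $R_P^*f=\sup_{t>0}|R_P^tf|$. In terms of the Laplacian, $R_P=(-1)^kP(\partial)(-\Delta)^{-k/2}$. Dimension-free $L^p$ bounds for Riesz transforms go back to Stein \cite{St83} for $k=1$ and to Duoandikoetxea and Rubio de Francia \cite{DR1} for general $k$.

Mateu, Orobitg, P\'erez and Verdera \cite{MV,MOPV,MOV} discovered that
\begin{equation}\label{eq:scalar}
\|R_P^*f\|_{L^p(\R^d)}\le B\,\|R_Pf\|_{L^p(\R^d)},\qquad 1<p<\infty,
\end{equation}
with $B$ depending on $p$, $k$ and $d$. For $k=1$ the dependence on $d$ was removed by Kucharski and Wr\'obel \cite{KW} when $p=2$, and by Liu, Melentijevi\'c and Zhu \cite{LMZ}, who obtained $B\le(2+1/\sqrt2)^{2/p}$ for $p\ge2$. Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ} removed it for all $k$ and $p$, also in the vector-valued inequality
\begin{equation}\label{eq:vector}
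\Big\|\Big(\sum_{\sigma=1}^S|R_{P_\sigma}^*f_\sigma|^2\Big)^{1/2}\Big\|_{L^p(\R^d)}\le A\,\Big\|\Big(\sum_{\sigma=1}^S|R_{P_\sigma}f_\sigma|^2\Big)^{1/2}\Big\|_{L^p(\R^d)}.
\end{equation}
Their Theorem 1.1 is stated for $f_1=\dots=f_S$, and their Theorem 2.2 yields the general case. With the notation
\[
q=\frac p{p-1},\qquad p^*=\max(p,q),
\]
their bounds are $A\lesssim_k(p^*)^{k/2+5/2}$ and $B\lesssim_k(p^*)^{k/2+2}$.

Later Kucharski, Kwa\'snicki and Wr\'obel \cite{KKW} computed the kernel which carries $R_P$ to $R_P^t$. They showed that it is nonnegative only for $k\le2$, and that for $k\ge3$ its $L^1$ norm tends to infinity with $d$. Kucharski and Kwa\'snicki \cite{KK}, using \cite{Kw}, gave a shorter proof of the dimension-free estimates and extended \eqref{eq:vector} to $\ell^s$, without tracking the dependence on $p$. Another approach to maximal Riesz transforms, with endpoint estimates, is in \cite{CLSY}. To our knowledge the rates from \cite{KWZ} are the best ones recorded for general $k$.

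In this paper we find the true rates. Put
\[
\Lambda=\frac{p^*}{\log p^*},\qquad
\Xi(p,k)=\begin{cases}
\Lambda^{(k/2-1)_+},& p\ge2,\\
q\,\Lambda^{k/2-1},& p<2,\ k\text{ even},\\
q^2\Lambda^{(k/2-2)_+},& p<2,\ k\text{ odd},
\end{cases}
\]
where $a_+=\max(a,0)$. The symbol $\sim_k$ denotes two-sided estimates with constants depending only on $k$.

\begin{theorem}\label{thm1}
Let $k\in\N$ and $p\in(1,\infty)$. Denote by $A(p,k)$ the least constant for which \eqref{eq:vector} holds for all $d,S\in\N$, $P_\sigma\in\mH_k^d$ and $f_\sigma\in L^p(\R^d)$. Then
\[
A(p,k)\sim_k p^{1/2}\,\Xi(p,k).
\]
\end{theorem}

For a single transform the factor $p^{1/2}$ disappears.

\begin{theorem}\label{thm2}
Let $k\in\N$ and $p\in(1,\infty)$. Denote by $B(p,k)$ the least constant for which \eqref{eq:scalar} holds for all $d\in\N$, $P\in\mH_k^d$ and $f\in L^p(\R^d)$. Then
\[
B(p,k)\sim_k\Xi(p,k).
\]
\end{theorem}

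Thus for $k\ge4$ the exponent $k/2+5/2$ from \cite{KWZ} drops to $k/2-1/2$ as $p\to\infty$ and to $k/2$ as $p\to1$, with a further logarithmic gain at both ends. For $k=1$ the rates $p^3$ and $q^3$ become $p^{1/2}$ and $q^2$. Whenever a logarithm is present, the lower bound comes from dimension $d\approx\Lambda$. The case $k\le2$, $p\ge2$ of Theorem \ref{thm2} was known, by \cite{LMZ} and \cite{St82}.

Next we consider equal input functions, as in \cite[Theorem 1.1]{KWZ}.

\begin{cor}\label{cor}
Let $A_0(p,k)$ be the least dimension-free constant in \eqref{eq:vector} under the restriction $f_1=\dots=f_S$. Then
\[
\Xi(p,k)\lesssim_kA_0(p,k)\lesssim_kp^{1/2}\,\Xi(p,k),
\]
and $A_0(p,k)\sim_kp^{1/2}\,\Xi(p,k)$ if $p\le2$ or $k\le2$.
\end{cor}

We have not determined the order of the restricted constant $A_0(p,k)$ when $k\ge3$ and $p\to\infty$. There a factor $p^{1/2}$ separates our two bounds.

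For $k=2$ the operator $R_P^t$ is $R_P$ followed by an average over a ball. The problem therefore includes the one for the centered maximal operator $\mM$ over Euclidean balls.

\begin{theorem}\label{thm:HL}
There is an absolute constant $C$ such that
\[
\|\mM f\|_{L^p(\R^d)}\le Cq\,\|f\|_{L^p(\R^d)},\qquad d\in\N,\quad 1<p<\infty.
\]
For $1<s<\infty$ the norm of $\mM$ on $L^p(\R^d;\ell^s)$ is at most $C_s\max(q,p^{1/s})$.
\end{theorem}

These are the classical sharp orders in dimension one. Dimension-free boundedness is due to Stein \cite{St82,SS} and, for $\ell^s$, to Deleaval and Kriegler \cite{DK}. For recent work on the value of the norm see \cite{Ma,CHMNW}. The weak type $(1,1)$ constant was studied in \cite{SpSt,WYZZZ}. Integrating the Orlicz inequality in \cite[Theorem C]{WYZZZ} gives the bound $O(q\log\log q)$ as $p\to1$. We do not use these results, and Theorem \ref{thm:HL} does not settle the weak type problem of Stein and Str\"omberg.

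\subsection{Structure of the paper and methods}
The upper bounds rest on three ingredients.

The first is the known factorization $R_P^t=M_k^tR_P$. As in \cite{KK}, we write $M_k^t$ as a superposition of spherical means. In Section \ref{sec:fa} we split it according to the frequency $\la$ in the logarithm of the radius. For $\la\le d$ the corresponding piece has size $\la^{k/2-1}$.

The second is a gain $e^{-c\la/\Lambda}$ in the $L^p$ norm of such a piece, proved in Section \ref{sec:os}. Interpolation with $L^2$ would give only $e^{-c\la/p^*}$. We use the Mellin transform method of Cowling and Mauceri \cite{CM} and Stein's reduction of the dimension \cite{St82}. The additional logarithm comes from a one-dimensional estimate for complex Gaussian kernels.

The third is Theorem \ref{thm:HL}, proved in Section \ref{sec:lo}. The logarithm gained in Section \ref{sec:os} pays exactly for $\log d$ dyadic scales of radii. We pass from these to all radii with random martingales. This idea is due to Naor and Tao \cite{NT}, who localized weak type constants. We combine it with a moment inequality which preserves the order in $p$ of strong type constants.

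The pieces are summed in Section \ref{sec:su}. Section \ref{sec:lb} contains the matching examples.

\subsection{Notation}
\begin{enumerate}
\item We put $n=d/2$ and $\kappa=k/2$. The unit ball is $\BB$, and $\BB(x,t)=x+t\BB$. The exponent conjugate to $r$ is $r'$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{ix\cdot\xi}dx$.

\item The constants $c,C>0$ and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend at most on $k$, unless a subscript says otherwise. ``Large $p^*$'' means $p^*\ge C$.

\item We write $\|T\|_{p,s}$ for the norm of $(f_\sigma)\mapsto(Tf_\sigma)$ on $L^p(\R^d;\ell^s)$, and $\|T\|_p=\|T\|_{p,p}$ for the norm on $L^p$. If $T$ is linear, then $\|T\|_{p,2}=\|T\|_p$ by the Marcinkiewicz--Zygmund theorem. If $T$ is the maximal operator of a linear family, then $\log\|T\|_{p,s}$ is convex in $(1/p,1/s)$; this is what we mean by interpolation. Suprema over a continuous parameter are taken over a countable dense set.

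\item Let $T$ be a martingale maximal operator, or the heat maximal operator $H^*f=\sup_{t>0}e^{t\Delta}|f|$. Then
\begin{equation}\label{eq:doob}
\|T\|_p\le q,\qquad \|T\|_{p,s}\lesssim_sp^{1/s}\quad(1<s\le p<\infty).
\end{equation}
The standard argument is recalled in the Appendix.

\item For $\operatorname{Re}\zeta\ge\frac12$ Stirling's formula gives $|\Gamma(\zeta)|\sim|\zeta^{\zeta-1/2}e^{-\zeta}|$. If $a\in\R$ and also $\operatorname{Re}(\zeta+a)\ge\frac12$, then
\begin{equation}\label{eq:ratio}
\frac{\Gamma(\zeta+a)}{\Gamma(\zeta)}=\zeta^a\big(1+O_a(|\zeta|^{-1})\big),\qquad
\Big|\partial_\zeta^l\frac{\Gamma(\zeta+a)}{\Gamma(\zeta)}\Big|\lesssim_{a,l}|\zeta|^{a-l}.
\end{equation}
See \cite[\S5.11]{NIST}. The expansion holds in a larger sector, so the second estimate follows from Cauchy's inequalities.
\end{enumerate}

\section{Factorization and decomposition}\label{sec:fa}

We start from the following fact, see \cite[Proposition 2.1]{KWZ} and \cite[Propositions 2.1 and 2.2]{KKW}. There is a real radial function $b\in L^1(\R^d)$, depending only on $k$ and $d$, such that
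\begin{equation}\label{eq:fact}
R_P^tf=M_k^t(R_Pf),\qquad M_k^tg=b^t*g,\qquad b^t(y)=t^{-d}b(y/t),
\end{equation}
for all $P\in\mH_k^d$ and $f\in L^p$. Its Fourier transform is $\widehat b(\xi)=\mathfrak m(|\xi|)$, where
\[
\mathfrak m(\rho)=\frac{2^n\Gamma(n+\kappa)}{\Gamma(\kappa)}\int_\rho^\infty v^{-n}J_{n+k-1}(v)\,dv .
\]
Let $M^*g=\sup_t|M_k^tg|$. By \eqref{eq:fact}, the upper bounds in Theorems \ref{thm1} and \ref{thm2} follow from the next statement, which we prove in Section \ref{sec:su}.

\begin{theorem}\label{thm:M}
For all $d$ and $p\in(1,\infty)$ we have $\|M^*\|_p\lesssim\Xi(p,k)$ and $\|M^*\|_{p,2}\lesssim p^{1/2}\,\Xi(p,k)$.
\end{theorem}

For $u\in\R$ let $\mA_uf(x)$ be the mean of $f$ over the sphere with center $x$ and radius $e^{u/2}$. Given $\alpha\in L^1(\R)$ and an interval $I$, we define
\[
T_\alpha^vf=\int_\R\alpha(u-v)\mA_uf\,du,\qquad T_\alpha^If=\sup_{v\in I}|T_\alpha^vf|,\qquad T_\alpha^*=T_\alpha^\R .
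\]
The operator $T^0_\alpha$ is the convolution with
\begin{equation}\label{eq:profile}
\frac{\alpha(\log|y|^2)}{n|\BB|\,|y|^d},
\end{equation}
and we call $\alpha$ the profile of this kernel. The average over $\BB$ has profile $ne^{nu}\ind{u<0}$, and $e^{\Delta/4}$ has profile $e^{nu-e^u}/\Gamma(n)$. We denote the profile of $b$ by $\beta$, so that $M^*=T_\beta^*$.

\begin{pro}\label{pro:beta}
For $\tau\in\R$ we have
\begin{equation}\label{eq:beta}
\widehat\beta(\tau)=\frac{\Gamma(\kappa-i\tau)}{\Gamma(\kappa)\Gamma(1-i\tau)}\cdot\frac{\Gamma(n+\kappa)\Gamma(n+i\tau)}{\Gamma(n)\Gamma(n+\kappa+i\tau)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:symbol}
|\partial_\tau^l\widehat\beta(\tau)|\lesssim(1+|\tau|)^{\kappa-1-l}(1+|\tau|/d)^{-\kappa},\qquad l=0,1,2.
\end{equation}
If $k$ is odd and $|\tau|\ge d$, then
\begin{equation}\label{eq:odd}
\widehat\beta(\tau)=(-1)^{\frac{k-1}2}\frac{\Gamma(n+\kappa)}{\Gamma(\kappa)\Gamma(n)}\,\frac1{|\tau|}\Big(1+O\Big(\frac d{|\tau|}\Big)\Big).
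\end{equation}
\end{pro}

\begin{proof}
Since $\mathfrak m(\rho)=O_d(\rho^{-n-1/2})$ at infinity, $b\in L^1\cap L^2$. We use
\begin{equation}\label{eq:riesz}
\big(|y|^{-2\zeta}\big)^{\wedge}(\xi)=\pi^n4^{n-\zeta}\frac{\Gamma(n-\zeta)}{\Gamma(\zeta)}|\xi|^{2\zeta-d}.
\end{equation}
For $0<\zeta<\frac14$, Parseval's formula and an integration by parts give
\begin{align*}
\int_{\R^d}b(y)|y|^{-2\zeta}dy&=\frac{2\Gamma(n-\zeta)}{4^\zeta\Gamma(n)\Gamma(\zeta)}\int_0^\infty\mathfrak m(\rho)\rho^{2\zeta-1}d\rho\\
&=\frac{2^n\Gamma(n+\kappa)\Gamma(n-\zeta)}{4^\zeta\Gamma(\kappa)\Gamma(n)\Gamma(1+\zeta)}\int_0^\infty\rho^{2\zeta-n}J_{n+k-1}(\rho)\,d\rho .
\end{align*}
The last integral equals $2^{2\zeta-n}\Gamma(\kappa+\zeta)/\Gamma(n+\kappa-\zeta)$ by \cite[10.22.43]{NIST}. Both sides of the resulting identity are holomorphic for $0<\operatorname{Re}\zeta<\frac14$ and continuous up to the imaginary axis. Taking $\zeta=-i\tau$ we get \eqref{eq:beta}. The other claims follow from \eqref{eq:ratio}, because $(-i\tau)^{\kappa-1}(i\tau)^{-\kappa}=(-1)^{(k-1)/2}|\tau|^{-1}$ for odd $k$.
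\end{proof}

Fix a smooth even function $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\la\ge1$ define
\[
\widehat{\alpha_{\le\la}}(\tau)=\chi(\tau/\la)\widehat\alpha(\tau),\qquad\alpha_\la=\alpha_{\le2\la}-\alpha_{\le\la},\qquad\alpha_{>\la}=\alpha-\alpha_{\le\la},
\]
and let $\Phi_\la(u)=\la/(1+\la^2u^2)$. Note that $\widehat{\alpha_\la}$ is supported where $\la\le|\tau|\le4\la$. Put $\DD=\{2^jd:j\in\Z\}\cap[1,\infty)$ and $\la_0=\min\DD<2$. Then, with convergence in $L^1(\R)$,
\[
\beta_{\le d}=\beta_{\le\la_0}+\sum_{\la\in\DD,\ \la<d}\beta_\la,\qquad\beta_{>d}=\sum_{\la\in\DD,\ \la\ge d}\beta_\la .
\]

\begin{lemma}\label{lem:pieces}
We have $|\beta_{\le\la_0}|\lesssim\Phi_1$ and
\[
|\beta_\la|\lesssim\la^{\kappa-1}\Phi_\la\quad(\la<d),\qquad|\beta_\la|\lesssim d^\kappa\la^{-1}\Phi_\la\quad(\la\ge d).
\]
If $k$ is even, then $|\beta|\lesssim d^{\kappa-1}\Phi_d$. For every $k$ we have $\|\beta\|_1\lesssim d^{(\kappa-1)_+}$.
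\end{lemma}

\begin{proof}
The bounds for the pieces follow from \eqref{eq:symbol} by integrating by parts twice in the inversion formula. For even $k$, formula \eqref{eq:beta} reads
\[
\widehat\beta(\tau)=\frac n{n+i\tau}\prod_{l=1}^{\kappa-1}\frac{n+l}l\Big(\frac{n+2l}{n+l+i\tau}-1\Big),
\]
and $(a+i\tau)^{-1}$ is the transform of $e^{au}\ind{u<0}$. Hence $|\beta|$ is at most $Cd^{\kappa-1}$ times the sum of the first $\kappa$ convolution powers of $ne^{nu}\ind{u<0}$. Each of these is $O(\Phi_d)$. This also bounds $\|\beta\|_1$ for even $k$. For odd $k$ we sum the bounds for the pieces.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $\la\ge1$, $f\ge0$, $|I|\ge1$ and $1\le p,s<\infty$. Then
\begin{gather}
T^*_{\Phi_\la}f\lesssim(1+\la/d)\,\mM f,\qquad T^*_{\Phi_{\sqrt d}}f\lesssim H^*f,\label{eq:dom}\\
\|T^I_{\Phi_\la}\|_{p,s}\lesssim(\la|I|)^{1/\min(p,s)}.\label{eq:net}
\end{gather}
\end{lemma}

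\begin{proof}
The profile of the ball is $\gtrsim d$ on $(-1/d,0)$. So the mean of $u\mapsto\mA_uf(x)$ over any interval of length $1/d$ is $O(\mM f(x))$. By Stirling's formula, the profile of $e^{\Delta/4}$ is $\gtrsim\sqrt d$ for $|u-\log n|\le d^{-1/2}$. So the means over intervals of length $d^{-1/2}$ are $O(H^*f(x))$. For a partition of $\R$ into intervals $J$ of length $h$ we have $\sum_Jh\sup_J\Phi_\la\lesssim1+\la h$, and \eqref{eq:dom} follows.

Next, $\Phi_\la(u+v)\le3\Phi_\la(u)$ for $|v|\le1/\la$. Choose a $1/\la$-net $\{v_i\}$ in $I$ with $O(\la|I|)$ points and let $a=\min(p,s)$. Then $T^I_{\Phi_\la}f\le3(\sum_i(T_{\Phi_\la}^{v_i}f)^a)^{1/a}$. Since $\|T_{\Phi_\la}^{v_i}\|_{p,s}\le\pi$, the triangle inequality in $L^{p/a}(\ell^{s/a})$ gives \eqref{eq:net}.
\end{proof}

\section{Oscillation}\label{sec:os}

For $p\ne2$ let $\tilde p$ be the exponent on the same side of $2$ as $p$ with $\tilde p^{\,*}=2p^*$. The aim of this section is the following self-improvement.

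\begin{pro}\label{pro:gain}
Let $p^*$ be large, let $1\le\la\le d$, and let $I\subseteq\R$ be an interval. Suppose that $\alpha\in L^1(\R)$ satisfies $\widehat\alpha=0$ on $(-\la,\la)$ and $|\widehat\alpha(\tau)|\lesssim|\tau|^k$. If $\|T_\alpha^I\|_{p,2}$ and $\|T_\alpha^I\|_{\tilde p,2}$ are at most $N$, where $N\ge1$, then
\[
\|T_\alpha^I\|_{p,2}\lesssim Ne^{-c\la/\Lambda}.
\]
The same holds with scalar norms in both the hypothesis and the conclusion.
\end{pro}

For $w=1+i\theta$, $\theta\in\R$, let $\mG_w^t=w^{-n}e^{(t/w)\Delta}$ be the convolution with $(4\pi t)^{-n}e^{-w|y|^2/(4t)}$. Clearly $|\mG_w^tf|\le e^{t\Delta}|f|$. Exact norms of such operators were found by Weissler \cite{We} and Epperson \cite{Ep}. We need only a bound with a short direct proof.

\begin{lemma}\label{lem:gauss}
There is an absolute constant $r_0\ge4$ such that for $r\ge r_0$ and $|\theta|\ge1$ we have $\|\mG_w^t\|_r=\|\mG_w^t\|_{r'}\le(r|\theta|)^{-d/(10r)}$.
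\end{lemma}

\begin{proof}
By duality, Fubini's theorem and scaling it suffices to bound $\mG=\mG_w^{1/2}$ on $L^r(\R)$. Let $g_x(y)=(2\pi)^{-1/2}e^{-(x-y)^2/2}$ and $e_x(y)=e^{i\theta(x-y)^2/2}$, so that $\mG f(x)=\int f\,\overline{e_x}\,g_x\,dy$. Put $\delta=r^{-1/2}$ and
\[
h(x)=\Big(\int|f|^2g_x\,dy\Big)^{1/2},\qquad E=\{x:|\mG f(x)|>(1-\delta)h(x)\}.
\]
For $x\in E$ we have
\[
\int|f-\mG f(x)e_x|^2g_x\,dy=h(x)^2-|\mG f(x)|^2\le2\delta h(x)^2.
\]
Let $J$ be a unit interval and let $x,x'\in E\cap J$, with $h(x)\ge h(x')$. Since $g_x,g_{x'}\gtrsim1$ on $J$,
\[
\|\mG f(x)e_x-\mG f(x')e_{x'}\|_{L^2(J)}\lesssim\sqrt\delta\,h(x)\le2\sqrt\delta\,|\mG f(x)|.
\]
So $y\mapsto e^{i\theta(x'-x)y}$ is within $O(\sqrt\delta)$ of a constant in $L^2(J)$. On the other hand, its distance from the constants is $\gtrsim\min(1,|\theta||x-x'|)\ge|x-x'|$. Thus $|E\cap J|\lesssim\sqrt\delta$ for every $J$, and hence $\int_Eg_x(y)\,dx\lesssim\sqrt\delta$ for every $y$. As $|\mG f(x)|^r\le h(x)^r\le\int|f|^rg_x\,dy$, we get
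\[
\|\mG f\|_r^r\le(1-\delta)^r\int h^r+\int_Eh^r\le\big(e^{-\sqrt r}+Cr^{-1/4}\big)\|f\|_r^r\le r^{-1/5}\|f\|_r^r
\]
for $r\ge r_0$. Interpolating $\|\mG\|_2=|w|^{-1/2}$ with $\|\mG\|_\infty\le1$ we also have $\|\mG\|_r^r\le|\theta|^{-1}$. The geometric mean of the two bounds is at most $(r|\theta|)^{-1/10}$.
\end{proof}

If $f$ is a Schwartz function, then $\partial_u\mA_uf(x)$ is a Schwartz function of $u$. For real $\tau\ne0$ define
\[
K_\tau f=\frac1{i\tau}\int_\R e^{-i\tau u}\,\partial_u\mA_uf\,du .
\]
This is the analytic continuation of $\int e^{zu}\mA_uf\,du$ to $z=-i\tau$, that is, the convolution with the distribution $(n|\BB|)^{-1}|y|^{-d-2i\tau}$. By \eqref{eq:riesz},
\begin{equation}\label{eq:K}
K_\tau=\frac{\Gamma(n)\Gamma(-i\tau)}{4^{i\tau}\Gamma(n+i\tau)}(-\Delta)^{i\tau}.
\end{equation}
If $\widehat\alpha$ vanishes near $0$, then $\alpha$ has an integrable primitive. Integration by parts and Parseval's formula give $T_\alpha^vf=\frac1{2\pi}\int\widehat\alpha(\tau)e^{i\tau v}K_\tau f\,d\tau$. Therefore
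\begin{equation}\label{eq:mellin}
\|T_\alpha^*\|_r\le\|T_\alpha^*\|_{r,2}\le\int_\R|\widehat\alpha(\tau)|\,\|K_\tau\|_r\,d\tau,\qquad1<r<\infty .
\end{equation}

\begin{lemma}\label{lem:K}
For $|\tau|\ge d$ we have $\|K_\tau\|_2\lesssim(n/|\tau|)^n$. If $r\ge r_0$ and $m$ is an integer with $1\le m\le\min(d,|\tau|)$, then
\[
\|K_\tau\|_r=\|K_\tau\|_{r'}\lesssim r^4\tau^2\,(r|\tau|/m)^{-m/(20r)}.
\]
\end{lemma}

\begin{proof}
With $w=1+i\tau/n$, Stirling's formula gives
\begin{equation}\label{eq:stir}
\frac{\Gamma(n)}{|\Gamma(n+i\tau)|}\sim|w|^{1/2-n}e^{\tau\arg w}.
\end{equation}
Since $|\Gamma(-i\tau)|\sim|\tau|^{-1/2}e^{-\pi|\tau|/2}$ for $|\tau|\ge1$, and $|w|\ge|\tau|/n$, the first claim follows from \eqref{eq:K}.

The normalized measure on $S^{d-1}$ is the average over $O(d)$ of rotated copies of the normalized measure on $S^{m-1}\times\{0\}$. So $K_\tau$ is an average of rotated copies of its $m$-dimensional version, acting in the first $m$ variables. In the second claim we may thus assume that $d=m$.

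Let $\delta=1/(4|w\tau|)$ and $z=w^{-1}+2\delta$. Since $|zw-1|=1/(2|\tau|)$, we have $|z^{1-i\tau}|\lesssim|w|^{-1}e^{-\tau\arg w}$. On the Fourier transform side one checks that
\[
(-\Delta)^{i\tau}=\frac{z^{1-i\tau}}{\Gamma(1-i\tau)}\int_0^\infty(-t\Delta)e^{zt\Delta}\,t^{-i\tau}\frac{dt}t,\qquad e^{zt\Delta}=w^ne^{2\delta t\Delta}\mG_w^t .
\]
Put $Q_j^t=\sqrt t\,\partial_je^{t\partial_j^2}$ and $U_j^t=e^{2\delta t(\Delta-\partial_j^2)}\mG_w^t$. Then \eqref{eq:K} and \eqref{eq:stir} show that
\begin{equation}\label{eq:QUQ}
K_\tau=a\sum_{j=1}^m\int_0^\infty Q_j^{\delta t}U_j^tQ_j^{\delta t}\,t^{-i\tau}\frac{dt}t,\qquad
|a|=\frac{\Gamma(n)|z^{1-i\tau}||w|^n}{|\Gamma(n+i\tau)|\,|\tau|\delta}\lesssim|w|^{1/2}.
\end{equation}

We now interpolate in the manner of \cite{DR2}. Let $\varepsilon=(r|\tau|/m)^{-m/(10r)}\le1$ and consider the map $(F_t)_{t>0}\mapsto(U_j^tF_t)_{t>0}$ on $L^{r'}(\R^m;L^s(dt/t))$. For $s=r'$ its norm is at most $\varepsilon$, by Lemma \ref{lem:gauss}. For $s=\infty$ it is at most $r^2$, by two applications of \eqref{eq:doob}. So for $s=2$ it is at most $r^2\varepsilon^{r'/2}\le r^2\varepsilon^{1/2}$.

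The square function $(\int_0^\infty|Q_j^tf|^2dt/t)^{1/2}$ acts in one variable only. By Calder\'on--Zygmund theory on the line \cite[Theorem 5.6.1]{Gr}, its norms on $L^r$ and $L^{r'}$ are $O(r)$. Apply \eqref{eq:QUQ} to $f$, pair with $g$, and use the Cauchy--Schwarz inequality in $t$. This gives
\[
|\langle K_\tau f,g\rangle|\lesssim m|w|^{1/2}r^4\varepsilon^{1/2}\|f\|_{r'}\|g\|_r,
\]
and $m|w|^{1/2}\lesssim\tau^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gain}]
There is nothing to prove if $\la\le\Lambda$. Otherwise let $r=\sqrt{p^*}$, $m=\lfloor\la\rfloor$ and $a=m/(20r)$. Then $a\ge\sqrt{p^*}/(40\log p^*)$, so for large $p^*$ we have $r\ge r_0$ and $a\ge4(k+7)$. By \eqref{eq:mellin} and Lemma \ref{lem:K}, both $\|T_\alpha^*\|_{r,2}$ and $\|T_\alpha^*\|_{r',2}$ are
\[
\lesssim r^4\int_m^\infty\tau^{k+2}(r\tau/m)^{-a}d\tau\le r^{4-a}m^{k+3}\lesssim r^{k+7-a}a^{k+3}\lesssim r^{-a/2}.
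\]
Interpolate between $\tilde p$ and $r$ if $p>2$, and between $\tilde p$ and $r'$ if $p<2$. The weight $\vartheta$ of the latter endpoint satisfies $1/p^*=\vartheta/r+(1-\vartheta)/(2p^*)$, so $\vartheta\ge r/(2p^*)$. The norm at $p$ is therefore
\[
\lesssim Nr^{-a\vartheta/2}\le N\exp\Big(-\frac{m\log p^*}{160p^*}\Big)\le Ne^{-\la/(320\Lambda)}.\qedhere
\]
\end{proof}

\section{Localization}\label{sec:lo}

Here we prove Theorem \ref{thm:HL}. We use Proposition \ref{pro:gain} only with $k=1$, so no constant in this section depends on $k$. Let $D=4d^2$, and let $\mM_j$ be the maximal operator over balls with radii in $[D^j,2D^{j+1}]$.

\subsection{A bounded range of radii}

\begin{pro}\label{pro:local}
We have $\|\mM_j\|_p\lesssim q$ for $1<p\le\infty$. If $1<s\le2$ and $s\le p<\infty$, then $\|\mM_j\|_{p,s}\lesssim_sp^{1/s}$.
\end{pro}

\begin{proof}
Fix $\phi$ such that $\phi(u)\ge e^{-|u|}$ and $\widehat\phi$ is smooth and supported in $[-1,1]$. For example, convolve $e^{-|u|}$ with a large multiple of a nonzero, nonnegative Schwartz function whose transform is supported in $[-1,1]$. The profile $\alpha(u)=n\phi(nu)$ dominates that of the ball. Thus $\mM_jf\le T_\alpha^I|f|$ for an interval $I$ with $1\le|I|\lesssim\log(2d)$. We have
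\[
\alpha=\alpha_{\le\sqrt d}+\sum_\la\alpha_\la,\qquad|\alpha_{\le\sqrt d}|\lesssim\Phi_{\sqrt d},\qquad|\alpha_\la|\lesssim\Phi_\la,
\]
where $\la$ runs over the numbers $2^l\sqrt d\le d$, $l\ge0$. The first term is handled by \eqref{eq:dom} and \eqref{eq:doob}. For the others, note that $|I|\lesssim\log(2\la)$. By \eqref{eq:net} and Proposition \ref{pro:gain},
\begin{align*}
\|T^I_{\alpha_\la}\|_p&\lesssim\la\log(2\la)\,e^{-c\la/\Lambda}&&\text{for large }q,\\
\|T^I_{\alpha_\la}\|_{p,2}&\lesssim(\la\log(2\la))^{1/2}e^{-c\la/\Lambda}&&\text{for large }p.
\end{align*}
Interpolating the second bound with $\|T^I_{\alpha_\la}\|_{p,1}\lesssim\la\log(2\la)$ gives
\[
\|T^I_{\alpha_\la}\|_{p,s}\lesssim(\la\log(2\la))^{1/s}e^{-c_s\la/\Lambda}.
\]
We sum over $\la$ and use $\Lambda\log(2\Lambda)\lesssim p^*$. This proves the first claim for large $q$ and the second for large $p$. The remaining exponents follow by interpolation with $\|\mM_j\|_\infty\le1$ and with $\|\mM_j\|_{s,s}=\|\mM_j\|_s$, respectively.
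\end{proof}

\subsection{Passing to all radii}
The next lemma is a variant of the energy inequality for increasing processes, see \cite{Ga}.

\begin{lemma}\label{lem:mom}
Let $\mF_0\subseteq\dots\subseteq\mF_{l+1}$ be $\sigma$-algebras of Borel subsets of $\R^d$. For $0\le i\le l$ let $G_i\ge0$ be bounded, compactly supported and $\mF_{i+1}$-measurable. Let $r\in\N$ and $Y\ge0$. Suppose that
\[
\sum_{i=0}^l\int W_iG_i^m\le(Km)^m\int W_lY^m,\qquad m=1,\dots,r,
\]
whenever $0\le W_0\le\dots\le W_l$ are bounded and $W_i$ is $\mF_i$-measurable. Then $\|\sum_iG_i\|_r\le2eKr\|Y\|_r$.
\end{lemma}

\begin{proof}
Let $Z_i=\sum_{h<i}G_h$ and $Z=Z_{l+1}$. Expand $Z^r=\sum_i((Z_i+G_i)^r-Z_i^r)$ and take $W_i=Z_i^{r-m}$. Since $\binom rm\le(er/m)^m$, H\"older's inequality gives
\[
\|Z\|_r^r=\sum_{m=1}^r\binom rm\sum_i\int Z_i^{r-m}G_i^m\le\sum_{m=1}^r(eKr\|Y\|_r)^m\|Z\|_r^{r-m}.
\]
If we had $\|Z\|_r>2eKr\|Y\|_r$, the right side would be smaller than $\|Z\|_r^r$.
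\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
By monotone convergence it suffices to consider nonnegative, bounded, compactly supported functions, and radii in $[D^j,D^{j+1}]$ with $|j|\le J$.

\emph{Step 1: random grids.} Choose $z$ uniformly in $[0,D^{J+2})^d$. Let $Q_j(x)$ be the cube containing $x$ in the grid of cubes $z+D^j(\nu+[0,1)^d)$, $\nu\in\Z^d$. These grids are nested. For $t\in[D^j,D^{j+1}]$ let $U_j(x,t)$ be the union of those grid cubes of side $D^{j-1}$ which lie in $Q_{j+2}(x)$ and are at distance at most $t$ from $Q_{j-1}(x)$. Such cubes have diameter at most $t/(4d)$, so
\[
\BB(x,t)\cap Q_{j+2}(x)\subseteq U_j(x,t)\subseteq\BB(x,(1+1/d)t).
\]
Define
\[
V_jf(x)=\max_{D^j\le t\le D^{j+1}}\frac1{|\BB(x,t)|}\int_{U_j(x,t)}f .
\]
Then $V_jf\le e\,\mM_jf$. For fixed $x$ and $t$, the probability that $\BB(x,t)\not\subseteq Q_{j+2}(x)$ is at most $2d/D\le\frac12$. So every ball average under consideration is at most $2\,\mathbb E_z\max_jV_jf(x)$.

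It therefore suffices to estimate $\max_jV_j$ for fixed $z$, with $j$ restricted to one residue class modulo $3$. Relabel these operators as $V_0,\dots,V_l$ in order of decreasing $j$. The large cubes of $V_i$ generate a $\sigma$-algebra $\mF_i$, and its small cubes generate $\mF_{i+1}$. Let $E_i$ be the conditional expectation on $\mF_i$. The operator $V_i$ is monotone and sublinear, and $V_i1\le e$. The function $V_if=V_iE_{i+1}f$ is $\mF_{i+1}$-measurable, and
\begin{equation}\label{eq:module}
V_i(Wf)=WV_if\qquad\text{for $\mF_i$-measurable }W\ge0.
\end{equation}

\emph{Step 2: the scalar estimate.} By interpolation we may assume that $q=r\ge2$ is an integer. Given $f$, choose a maximizing radius on each small cube. This gives positive linear operators $L_i$, dominated by $V_i$, with $L_if=V_if$. The adjoint $L_i'$ satisfies \eqref{eq:module} and takes $\mF_{i+1}$-measurable values. By Proposition \ref{pro:local}, $\|L_i'\|_m\le\|V_i\|_{m'}\le Km$ for all $m\in\N$, with an absolute constant $K$.

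Let $g\ge0$ be bounded and compactly supported. Split $g=\sum_ig_i$ according to the first index at which $\max_iV_if$ is attained, and put $G_i=L_i'g_i$. For $W_i$ as in Lemma \ref{lem:mom},
\[
\sum_i\int W_iG_i^m=\sum_i\int\big(L_i'(W_i^{1/m}g_i)\big)^m\le(Km)^m\sum_i\int W_ig_i^m\le(Km)^m\int W_lg^m .
\]
Hence $\int g\max_iV_if=\int f\sum_iG_i\le2eKq\|f\|_p\|g\|_q$, and so $\|\mM\|_p\lesssim q$.

\emph{Step 3: the vector-valued estimate.} Since $\|\mM\|_{p,\infty}\le\|\mM\|_p$, interpolation gives $\|\mM\|_{p,s}\lesssim q$ for $p\le s$. It also reduces the case $2<s\le p$ to $s=2$. Interpolating in $p$ as well, we may assume that $1<s\le2$ and $p=sr$ with $r\in\N$. Given $f_1,\dots,f_S$, put $h_{\sigma,i}=(E_{i+1}f_\sigma-2E_if_\sigma)_+$ and
\[
G_i=\sum_\sigma(V_ih_{\sigma,i})^s,\quad X_i=\sum_\sigma h_{\sigma,i}^s,\quad Y_i=\sum_\sigma(E_if_\sigma)^s,\quad Y=\sum_\sigma f_\sigma^s .
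\]
By Step 1, $V_if_\sigma\le2eE_if_\sigma+V_ih_{\sigma,i}$. In view of \eqref{eq:doob} it remains to prove that
\begin{equation}\label{eq:goal}
\Big\|\sum_iG_i\Big\|_r\lesssim_sr\|Y\|_r .
\end{equation}

We claim that for $m\in\N$
\begin{equation}\label{eq:tele}
E_iX_i^m\le C_s^m\,E_i(Y_{i+1}^m-Y_i^m).
\end{equation}
For $x,y\ge0$ we have $y^s-x^s-sx^{s-1}(y-x)\ge c_s(y-2x)_+^s$, by homogeneity and strict convexity. This gives \eqref{eq:tele} for $m=1$. For $m\ge2$ we use $y^m-x^m\ge mx^{m-1}(y-x)+(y-x)_+^m$ and the case $m=1$ to get
\[
E_i(Y_{i+1}^m-Y_i^m)\ge E_i\big(c_sY_i^{m-1}X_i+(Y_{i+1}-Y_i)_+^m\big).
\]
Moreover $X_i\le Y_{i+1}$. Distinguishing whether or not $Y_{i+1}\le2Y_i$, we find that $X_i^m\le2^m(Y_i^{m-1}X_i+(Y_{i+1}-Y_i)_+^m)$. This proves \eqref{eq:tele}.

Now let $W_i$ be as in Lemma \ref{lem:mom}. By \eqref{eq:module} and Proposition \ref{pro:local} on $L^{sm}(\ell^s)$, we have $\int W_iG_i^m\le(C_sm)^m\int W_iX_i^m$. Using \eqref{eq:tele}, summation by parts and the monotonicity of $W_i$, we obtain, with a larger $C_s$,
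\[
\sum_i\int W_iG_i^m\le(C_sm)^m\sum_i\int W_i(Y_{i+1}^m-Y_i^m)\le(C_sm)^m\int W_lY_{l+1}^m .
\]
Jensen's inequality gives $Y_{l+1}^m\le E_{l+1}Y^m$, so Lemma \ref{lem:mom} yields \eqref{eq:goal}.
\end{proof}

\section{Summation}\label{sec:su}

\begin{proof}[Proof of Theorem \ref{thm:M}]
By interpolation we may assume that $p^*$ is large. Let $\|\cdot\|$ stand for $\|\cdot\|_p$ or $\|\cdot\|_{p,2}$, and put $N=q$ or $N=qp^{1/2}$, respectively. Theorem \ref{thm:HL} gives $\|\mM\|\lesssim N$. Passing from $p$ to $\tilde p$ changes $N$ and $q$ only by bounded factors. So each bound to which we apply Proposition \ref{pro:gain} holds at both exponents.

If $k=2$, then \eqref{eq:beta} shows that $\beta$ is the profile of the ball, and we are done. Assume that $k\ne2$.

\emph{Frequencies below $d$.} Lemma \ref{lem:pieces} and \eqref{eq:dom} give $\|T^*_{\beta_{\le\la_0}}\|\lesssim N$, and $\|T^*_{\beta_\la}\|\lesssim\la^{\kappa-1}N$ for $\la<d$. For $k=1$ these bounds sum to $O(N)$. For $k\ge3$, Proposition \ref{pro:gain} supplies the factor $e^{-c\la/\Lambda}$, and $\sum_{\la\in\DD}\la^{\kappa-1}e^{-c\la/\Lambda}\lesssim\Lambda^{\kappa-1}$. In both cases
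\begin{equation}\label{eq:low}
\|T^*_{\beta_{\le d}}\|\lesssim\Lambda^{(\kappa-1)_+}N .
\end{equation}

\emph{Frequencies above $d$, for $k$ even or $p>2$.} If $k\ge4$ is even, Lemma \ref{lem:pieces} and \eqref{eq:dom} give
\[
T^*_{\beta_{>d}}f\le T^*_\beta f+T^*_{\beta_{\le d}}f\lesssim d^{\kappa-1}\mM f .
\]
If $k$ is odd and $p$ is large, we first apply Jensen's inequality to the density $\Phi_\la/\pi$. This gives
\[
T^*_{\beta_{>d}}f\lesssim\sum_{\la\in\DD,\ \la\ge d}\frac{d^\kappa}\la\Big(\frac\la d\,\mM(|f|^{3/2})\Big)^{2/3}\lesssim d^{\kappa-1}\big(\mM(|f|^{3/2})\big)^{2/3}.
\]
By Theorem \ref{thm:HL}, $\|\mM\|_{2p/3}^{2/3}\lesssim1$ and $\|\mM\|_{2p/3,\,4/3}^{2/3}\lesssim p^{1/2}$. In either case $\|T^*_{\beta_{>d}}\|\lesssim d^{\kappa-1}N$. Proposition \ref{pro:gain} with $\la=d$ improves this to
\[
\|T^*_{\beta_{>d}}\|\lesssim d^{(\kappa-1)_+}e^{-cd/\Lambda}N\lesssim\Lambda^{(\kappa-1)_+}N .
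\]
Together with \eqref{eq:low}, this is the required estimate.

\emph{Frequencies above $d$, for $k$ odd and $p<2$.} Let $\la\ge d$. Lemma \ref{lem:pieces}, \eqref{eq:dom} and Theorem \ref{thm:HL} give $\|T^*_{\beta_\la}\|_{\tilde p,2}\lesssim d^{\kappa-1}q$. By \eqref{eq:mellin}, \eqref{eq:symbol} and Lemma \ref{lem:K},
\[
\|T^*_{\beta_\la}\|_{2,2}\lesssim d^\kappa\Big(\frac d{2\la}\Big)^{d/2}\lesssim d^{\kappa-1}\Big(\frac d\la\Big)^{d/2}.
\]
When we interpolate to $p$, the exponent $2$ has weight $1/(q-1)\ge1/q$. Thus
\[
\|T^*_{\beta_{>d}}\|_{p,2}\lesssim d^{\kappa-1}q\sum_{j\ge0}2^{-jd/(2q)}\lesssim d^{\kappa-1}q+d^{\kappa-2}q^2 .
\]
Proposition \ref{pro:gain} with $\la=d$ now gives
\[
\|T^*_{\beta_{>d}}\|_{p,2}\lesssim\Lambda^{(\kappa-1)_+}q+\Lambda^{(\kappa-2)_+}q^2 .
\]
Since $\Lambda\le q$, both this bound and \eqref{eq:low} are $O(\Xi(p,k))$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

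Let $d\ge k$ and $P(x)=x_1\cdots x_k$. The range of $R_P$ contains every Schwartz function whose Fourier transform has compact support disjoint from the coordinate hyperplanes. These functions are dense in $L^p$, and $M^*$ is bounded. So \eqref{eq:fact} gives
\[
B(p,k)\ge\|M^*\|_p,\qquad A(p,k)\ge\|M^*\|_{p,2}
\]
in each dimension $d\ge k$. Clearly $A\ge A_0\ge B\ge1$, so we may assume that $p^*$ is large.

For a real Schwartz function $\eta$ on $\R$ and $\mu>0$ we put
\[
\Theta(\mu)=\mu\int_\R\beta(u)\eta(\mu u)\,du=\frac1{2\pi}\int_\R\widehat\beta(\tau)\,\overline{\widehat\eta(\tau/\mu)}\,d\tau .
\]

\begin{lemma}\label{lem:eta}
Let $d=k$ if $k\le2$, and $d=\lfloor\Lambda\rfloor$ if $k\ge3$. There is a real $\eta\in C_c^\infty(\R)$, depending only on $k$, such that $|\Theta(n)|\gtrsim d^\kappa$ for large $p^*$. Moreover $\|\beta\|_1\lesssim d^{\kappa-1}\sim\Lambda^{(\kappa-1)_+}$.
\end{lemma}

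\begin{proof}
For $k\le2$ it suffices to note that $\beta$ is a fixed nonzero integrable function. For $k\ge3$, by \eqref{eq:beta} and \eqref{eq:symbol}, the functions $n^{1-\kappa}\widehat\beta(n\tau)$ are uniformly bounded and converge as $n\to\infty$ to $\Gamma(\kappa)^{-1}(-i\tau)^{\kappa-1}(1+i\tau)^{-\kappa}$. This limit is not the zero function. So we can choose $\eta$ for which $n^{-\kappa}\Theta(n)$ has a nonzero limit. The last claim follows from Lemma \ref{lem:pieces}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm1} and \ref{thm2}]
\emph{Large $p$.} Take $d$ and $\eta$ from Lemma \ref{lem:eta}, with $\eta$ supported in $(-L/2,L/2)$, and let
\[
f_\sigma(y)=\eta(n\log|y|^2-\sigma L),\qquad\sigma=1,\dots,S.
\]
These functions have disjoint supports contained in $\{1\le|y|^d\le e^{(S+1)L}\}$, and $|\nabla f_\sigma|\lesssim d$. The function $T_\beta^{\sigma L/n}f_\sigma$ equals $\Theta(n)/n$ at the origin, and its Lipschitz constant is $O(d\|\beta\|_1)=O(d^\kappa)$. Thus $M^*f_\sigma(x)\gtrsim d^{\kappa-1}$ for $|x|\le c/d$, and
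\[
\frac{\|(\sum_\sigma|M^*f_\sigma|^2)^{1/2}\|_p}{\|(\sum_\sigma|f_\sigma|^2)^{1/2}\|_p}\gtrsim d^{\kappa-1}S^{1/2}\,(c/d)^{d/p}\,e^{-(S+1)L/p}.
\]
Since $d\le p/\log p$, we have $(c/d)^{d/p}\gtrsim1$. The choices $S=\lfloor p\rfloor$ and $S=1$ give the two lower bounds.

\emph{Large $q$.} It suffices to bound $\|M^*\|_p$ from below. Take $f=\ind{\BB}$. Fix $x$ with $|x|\ge2d$, and put $u_0=\log|x|^2$ and $\psi(v)=\mu\eta(\mu(u_0-v))$. Then
\[
\|\eta\|_1\,M^*f(x)\ge\Big|\int\psi(v)T_\beta^vf(x)\,dv\Big|=|T^0_{\beta*\psi}f(x)|.
\]
The function $\beta*\psi$ equals $\Theta(\mu)$ at $u_0$, and its Lipschitz constant is $O(\|\beta\|_1\mu^2)$. For $|y-x|<1$ we have $|\log|y|^2-u_0|\lesssim1/|x|$ and $|y|^d\sim|x|^d$. So \eqref{eq:profile} yields
\begin{equation}\label{eq:point}
M^*f(x)\gtrsim\frac1{d|x|^d}\Big(|\Theta(\mu)|-\frac{C\|\beta\|_1\mu^2}{|x|}\Big).
\end{equation}
Integrating in polar coordinates, we also have
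\begin{equation}\label{eq:tail}
\big\||x|^{-d}\ind{|x|>R}\big\|_p=(p-1)^{-1/p}R^{-d/q}\|f\|_p\sim qR^{-d/q}\|f\|_p .
\end{equation}

If $k$ is even, take $d$ and $\eta$ from Lemma \ref{lem:eta} and $\mu=n$. By \eqref{eq:point}, $M^*f(x)\gtrsim d^{\kappa-1}|x|^{-d}$ for $|x|>Cd$. Since $(Cd)^{-d/q}\gtrsim1$, \eqref{eq:tail} gives $\|M^*\|_p\gtrsim q\Lambda^{\kappa-1}$.

If $k$ is odd, take $\widehat\eta(\tau)=e^{-\tau^2}$ and any $d$ with $k\le d\le\Lambda$. By \eqref{eq:symbol}, $\int_{|\tau|\le d}|\widehat\beta|\lesssim d^\kappa$. Together with \eqref{eq:odd} this shows that
\[
|\Theta(\mu)|\ge c\,d^\kappa\log(\mu/d)-Cd^\kappa,\qquad\mu\ge d.
\]
Let $R=e^{4q/d}$, so that $R\ge q^4\ge d^4$. For $|x|>R$ choose $\mu=|x|^{1/2}$. Then $\log(\mu/d)\ge\frac14\log|x|\ge q/d\ge\log q$. As $q$ is large and $\|\beta\|_1\lesssim d^\kappa$, \eqref{eq:point} gives $M^*f(x)\gtrsim d^{\kappa-2}q|x|^{-d}$. By \eqref{eq:tail}, $\|M^*\|_p\gtrsim d^{\kappa-2}q^2$. It remains to take $d=k$ if $k\le3$, and $d=\lfloor\Lambda\rfloor$ if $k\ge5$.
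\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $B\le A_0\le A$, we only have to show that $A_0(p,k)\gtrsim p^{1/2}$ for $k\le2$ and $p\ge2$. Let $S=\lfloor p\rfloor$ and $d=1+kS$. Write points of $\R^d$ as $(x,y)\in\R\times\R^{kS}$, and put $P_\sigma=y_{\sigma,1}\cdots y_{\sigma,k}$ and $\nu^t(x)=\int b^t(x,y)\,dy$.

For $k\le2$ we have $b\ge0$, see \cite{KKW}. Thus $\beta$ is a probability density. By \eqref{eq:symbol}, $|1-\widehat\beta(\tau)|\lesssim|\tau|$, so $\beta$ gives mass at least $\frac12$ to an interval $[-C,C]$ independent of $d$. The first coordinate of a uniform point of $S^{d-1}$ has density $\gtrsim\sqrt d$ on $[-d^{-1/2},d^{-1/2}]$. Hence $\nu^1(x)\gtrsim\sqrt d$ for $|x|\le c/\sqrt d$. Fix a nonzero $h\ge0$ in $C_c^\infty((1,2))$, and put $h_\sigma(x)=h(2^{-\sigma}x)$ and $t_\sigma=C2^\sigma\sqrt d$. Then $\nu^{t_\sigma}*h_\sigma\gtrsim1$ on $[0,1]$.

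For $\omega,\varepsilon>0$ let
\[
\phi_\sigma(y)=\omega^{-k}e^{i\omega(y_{\sigma,1}+\dots+y_{\sigma,k})}e^{-|y|^2},\qquad
f=(-\Delta)^{k/2}\sum_{\sigma=1}^S\varepsilon^{-k}h_\sigma(x)\phi_\sigma(\varepsilon y).
\]
With $\psi_{\sigma\sigma'}=(-1)^kP_\sigma(\partial)\phi_{\sigma'}$ we have
\[
R_{P_\sigma}f(x,y/\varepsilon)=\sum_{\sigma'}h_{\sigma'}(x)\psi_{\sigma\sigma'}(y).
\]
By \eqref{eq:fact} and the continuity of translations, $R^t_{P_\sigma}f(x,y/\varepsilon)$ converges in $L^p$ as $\varepsilon\to0$ to $\sum_{\sigma'}(\nu^t*h_{\sigma'})(x)\psi_{\sigma\sigma'}(y)$. As $\omega\to\infty$, $|\psi_{\sigma\sigma'}|$ converges in $L^p$ to $e^{-|y|^2}$ if $\sigma=\sigma'$ and to $0$ otherwise. Taking these two limits in \eqref{eq:vector} we obtain
\[
S^{1/2}\lesssim\Big\|\Big(\sum_\sigma|\nu^{t_\sigma}*h_\sigma|^2\Big)^{1/2}\Big\|_{L^p(\R)}\le A_0(p,k)\Big\|\Big(\sum_\sigma h_\sigma^2\Big)^{1/2}\Big\|_{L^p(\R)}.
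\]
The last norm is $O(2^{S/p})=O(1)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of \eqref{eq:doob}]
Let $T$ be a martingale maximal operator on a $\sigma$-finite filtered measure space. The first bound is Doob's inequality. For a weight $w\ge0$, stopping at the first passage above the level $a$ gives $a\int_{\{Tf>a\}}w\le\int|f|\,Tw$. By Marcinkiewicz interpolation, $\int(Tf)^sw\lesssim_s\int|f|^s\,Tw$. Sum this over $f=f_\sigma$, and take the supremum over $w$ in the unit ball of $L^{(p/s)'}$. Since $\|T\|_{(p/s)'}\le p/s$, the second bound follows.

For $H^*$ we use Rota's argument \cite{Ro}. Let $\xi_t$ be the Brownian motion with generator $\Delta$, started from Lebesgue measure. Then $e^{t\Delta}f(\xi_t)$ is the conditional expectation of $f(\xi_0)$ given $(\xi_v)_{v\ge t}$. Its conditional expectation given $\xi_0$ is $e^{2t\Delta}f(\xi_0)$. So $H^*f(\xi_0)$ is dominated by a conditional expectation of a martingale maximal function of $|f|(\xi_0)$, and both bounds carry over.
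\end{proof}

\end{document}
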